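\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LAS}{\operatorname{LAS}}
\newcommand{\rk}{\operatorname{rank}_{\LAS}(Q_{n,\rho})}

\title{A Short Derivation of the Lasserre Rank\\ of the Cropped Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Cutting every vertex off the unit cube in $\R^n$ at $\ell_1$-depth
$\rho\in(0,1)$ leaves the \emph{cropped hypercube}. Cornu\'ejols, Patil and Wei
proved that its Lasserre rank is the index of the first negative term of a
three-term recurrence, and that this index is $\frac n2+c_\rho\sqrt n+o(\sqrt n)$
for an explicit constant $c_\rho$. We give simpler, self-contained proofs of both
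statements, and of their description of the values of $\rho$ for which the rank is
$n$. The recurrence comes from one inner product with the Perron vector of a
Hamming ball. The asymptotic formula comes from a Riemann sum whose terms are
monotone in the level.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\ge2$, $N:=\{1,\dots,n\}$ and $0<\rho<1$. The \emph{cropped hypercube}
$Q_{n,\rho}$ consists of the points $x\in[0,1]^n$ that satisfy
\begin{equation*}
  g_I(x):=\sum_{i\in I}x_i+\sum_{i\in N\setminus I}(1-x_i)-\rho\ \ge\ 0
  \qquad\text{for all } I\subseteq N.
\end{equation*}
It has no integer point, so its Lasserre rank $\rk$ is the first level at which
the Lasserre relaxation becomes empty.

For $\rho=1/2$, \citet{laurent} conjectured that the rank is $n-1$. This was
disproved by \citet{klm16}. \citet{kurpisz19} placed the rank between
$\lceil n/2\rceil$ and $\lceil n/2+\sqrt{n\log(2n)}\rceil$, and \citet{kw} raised
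the lower bound to $n/2+\Omega(\sqrt n)$ using Boolean function analysis,
tridiagonal matrices and continued fractions. \citet{autuncel} located the largest
$\rho$ giving rank $n$ up to a factor of about two. \citet{cpw} then settled both
questions.

This paper gives new proofs of the three main results of \citet{cpw}, in their
original generality:
\begin{enumerate}
  \item the recurrence that yields the rank for all $n$ and $\rho$
        (Theorem~\ref{thm:recurrence});
  \item the exact threshold $\rho_n\sim n/2^{n+1}$ for rank $n$
        (Theorem~\ref{thm:threshold});
  \item the formula $\rk=\frac n2+c_\rho\sqrt n+o(\sqrt n)$, including the
        existence, uniqueness and positivity of the zero that defines $c_\rho$
        (Theorem~\ref{thm:asymptotic}).
\end{enumerate}

The original proof of the recurrence takes eight lemmas and an intermediate
theorem. It symmetrizes the moment vector and then the certificate, passes to a
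least-squares problem, changes to the Krawtchouk basis, and compares a constrained
minimum with a determinant. We instead keep the exponentially large matrix. In the
Fourier basis it is $(n-2\rho)\mathrm{Id}$ minus the adjacency matrix of a Hamming
ball. The recurrence describes a vector whose image under this matrix vanishes off
the outer layer of the ball, and pairing that vector with the Perron vector gives
the sign of the least eigenvalue.

The original proof of the asymptotic formula uses a contour integral and three
quoted facts about parabolic cylinder functions, among them the number of their
real zeros. We multiply two binomial series and obtain a sum that is termwise
monotone. Its limit is an integral with a strictly monotone integrand, so there are
no zeros to count.

Several ingredients are known. The reduction to the uniform measure and one
inequality (Lemma~\ref{lem:symmetry}) appears in \citet[Section~4]{klm16} and in
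\citet{cpw}, and Boolean function analysis was brought to the problem by
\citet{kurpisz19}. The link between low-degree polynomials and eigenvalues of
Hamming balls is familiar in coding theory \citep{ft,ns}, as is the use of the
Perron--Frobenius theorem in this setting \citep{bn}. For radius at most $n/2$,
\citet{as} express the top eigenvalue through the least root of a Krawtchouk
polynomial, and \citet{sl} relate these roots to Lasserre's hierarchies. The
scaling limit in Section~\ref{sec:asymptotic} appears, in terms of parabolic
cylinder functions, in \citet{dominici} as well as in \citet{cpw}. Our way of taking
it follows the classical passage from Gr\"unwald--Letnikov differences to
Marchaud's fractional derivative \citep{skm}. The contribution here is the shorter
route, and no result of these works is assumed. Apart from standard analysis, we use
only the Perron--Frobenius theorem.

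Section~\ref{sec:lasserre} fixes notation. Sections~\ref{sec:symmetry}
and~\ref{sec:eigenvalue} turn emptiness of the relaxation into the sign of an
eigenvalue. Section~\ref{sec:recurrence} proves the two exact results, and
Section~\ref{sec:asymptotic} the asymptotic one.

\section{The Lasserre Hierarchy}\label{sec:lasserre}

The monomials $x_I:=\prod_{i\in I}x_i$, $I\subseteq N$, form a basis of the real
functions on $\{0,1\}^n$. Let $\mathcal P_t$ be the span of those with $|I|\le t$.
A vector $y=(y_I)_{I\subseteq N}$ of lifted variables is the same as a linear
functional $L$ on these functions, via $L(x_I)=y_I$. Its moment matrix has entries
$L(x_Jx_K)=y_{J\cup K}$, and the localizing matrix of $g_I$ has entries
$L(g_Ix_Jx_K)$.

We number the levels of the hierarchy of \citet{lasserre} as in \citet{laurent} and
\citet{cpw}. Level $t$ requires $y_\emptyset=1$ and positive semidefiniteness of the
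moment matrix indexed by $|J|,|K|\le t+1$ and of the localizing matrices indexed by
$|J|,|K|\le t$. Written as quadratic forms, these conditions are
\begin{equation}\label{eq:lasserre}
  L(1)=1,\qquad L(p^2)\ge0\quad(p\in\mathcal P_{t+1}),\qquad
  L(g_Ip^2)\ge0\quad(p\in\mathcal P_t,\ I\subseteq N).
\end{equation}
The relaxation $\LAS_t$ is the set of points $(L(x_1),\dots,L(x_n))$ with $L$
satisfying \eqref{eq:lasserre}. These sets decrease with $t$, and $\rk$ is the least
$t$ with $\LAS_t=\emptyset$.

\section{Reduction to One Inequality}\label{sec:symmetry}

Write $\E$ for the average over $\{0,1\}^n$, and put
$g(x):=g_N(x)=\sum_ix_i-\rho$. On $\{0,1\}^n$, the functions $g_I$ are exactly the
translates $g(x\oplus v)$, $v\in\{0,1\}^n$, where $\oplus$ is addition modulo $2$.
A translation replaces some of the $x_i$ by $1-x_i$, so it preserves both
$\mathcal P_t$ and $\E$.

\begin{lemma}\label{lem:symmetry}
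  $\LAS_t\ne\emptyset$ if and only if $\E[gp^2]\ge0$ for all $p\in\mathcal P_t$.
\end{lemma}

\begin{proof}
If the inequality holds for all $p\in\mathcal P_t$, then $L=\E$ satisfies
\eqref{eq:lasserre} by translation invariance. Conversely, let $L$ satisfy
\eqref{eq:lasserre} and let $p\in\mathcal P_t$. For every $x\in\{0,1\}^n$,
\begin{equation*}
  \E[gp^2]=2^{-n}\sum_{v\in\{0,1\}^n}g(x\oplus v)\,p(x\oplus v)^2 .
\end{equation*}
Apply $L$ to both sides, viewed as functions of $x$. It fixes the constant on the
left and is nonnegative on each term on the right.
\end{proof}

Taking for $p$ the indicator function of the origin shows that $\LAS_n=\emptyset$.

\section{Reduction to an Eigenvalue Problem}\label{sec:eigenvalue}

For $0\le t\le n$, the \emph{Hamming ball} of radius $t$ is the graph on
$\{I\subseteq N:|I|\le t\}$ in which two sets are adjacent when they differ in one
element. Let $A_t$ be its adjacency matrix, and let $\lambda_t$ be the least
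eigenvalue of
\begin{equation*}
  B_t:=(n-2\rho)\,\mathrm{Id}-A_t .
\end{equation*}

\begin{lemma}\label{lem:eigenvalue}
  $\LAS_t=\emptyset$ if and only if $\lambda_t<0$.
\end{lemma}

\begin{proof}
The characters $\chi_I:=\prod_{i\in I}(1-2x_i)$ are orthonormal with respect to $\E$,
and those with $|I|\le t$ form a basis of $\mathcal P_t$. Since
$2g=n-2\rho-\sum_i\chi_{\{i\}}$ and $\chi_{\{i\}}\chi_I=\chi_{I\triangle\{i\}}$, we
have $2\,\E[g\chi_I\chi_J]=(B_t)_{I,J}$. Thus $B_t$ is the matrix of the form
$p\mapsto2\,\E[gp^2]$ on $\mathcal P_t$, and Lemma~\ref{lem:symmetry} applies.
\end{proof}

By the Perron--Frobenius theorem \citep[Theorem~8.4.4]{hj}, the largest adjacency
eigenvalue of a finite connected graph has an eigenvector with all entries positive.
The Hamming ball is connected, so there is a vector $z$ with
\begin{equation}\label{eq:perron}
  B_tz=\lambda_tz,\qquad z_I>0\quad\text{for all }|I|\le t.
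\end{equation}

\section{The Recurrence for the Lasserre Rank}\label{sec:recurrence}

\begin{theorem}[\citealp{cpw}]\label{thm:recurrence}
  Let $n\ge2$ and $0<\rho<1$. Put $\Delta_{-1}:=1$, $\Delta_0:=n-2\rho$ and
  \begin{equation}\label{eq:recurrence}
    \Delta_t:=(n-2\rho)\Delta_{t-1}-t(n-t+1)\Delta_{t-2}\qquad(1\le t\le n).
  \end{equation}
  Then $\rk=\min\{0\le t\le n:\Delta_t<0\}$.
\end{theorem}

The sequence can vanish before it turns negative. For $n=2$ and $\rho=1-1/\sqrt2$ we
get $(\Delta_0,\Delta_1,\Delta_2)=(\sqrt2,0,-2\sqrt2)$, and the rank is $2$. The
proof needs no separate case for this.

\begin{proof}
Set $k_j:=(n-j)!\,\Delta_{j-1}$ for $0\le j\le n$, and $k_{-1}:=0$. The definition of
$\Delta_j$, multiplied by $(n-j)!$, reads
\begin{equation}\label{eq:radial}
  (n-2\rho)k_j-jk_{j-1}=(n-j)!\,\Delta_j\qquad(0\le j\le n),
\end{equation}
and for $j<n$ the right side equals $(n-j)k_{j+1}$.

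Fix $0\le t\le n$ and define a vector $h$ on the ball of radius $t$ by
$h_I:=k_{|I|}$. In this ball, a set of size $j$ has $j$ neighbors of size $j-1$. It
has $n-j$ neighbors of size $j+1$ if $j<t$, and none if $j=t$. By \eqref{eq:radial},
the entry $(B_th)_I$ is therefore $0$ for $|I|<t$ and $(n-t)!\,\Delta_t$ for $|I|=t$.
Taking the inner product with the vector $z$ of \eqref{eq:perron} gives
\begin{equation}\label{eq:key}
  \lambda_t\,z^\top h=z^\top B_th=(n-t)!\,\Delta_t\sum_{|I|=t}z_I .
\end{equation}

Suppose that $\Delta_j\ge0$ for all $j<t$. Then $h\ge0$ and $h_\emptyset=n!$, so
$z^\top h>0$, and \eqref{eq:key} shows that $\lambda_t$ and $\Delta_t$ have the same
sign. For such $t$, Lemma~\ref{lem:eigenvalue} says that $\LAS_t=\emptyset$ if and
only if $\Delta_t<0$. Since $\LAS_n=\emptyset$, one of $\Delta_0,\dots,\Delta_n$ is
negative, and the first negative term marks the first empty level.
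\end{proof}

The running time found by \citet{cpw} follows as in their paper. For a fixed rational
$\rho=a/b$, the integers $b^{t+1}\Delta_t$ obey a recurrence with integer
coefficients of size $O(n^2)$, so they have $O(n\log n)$ bits. Each of the $n$ steps
costs $O(n\log^2n)$ bit operations, for a total of $O(n^2\log^2n)$.

\medskip
Level $n-1$ can be decided directly from Lemma~\ref{lem:symmetry}. For $0\le\rho<1$,
let $T(\rho):=\sum_{r=1}^n\binom nr/(r-\rho)$.

\begin{theorem}[\citealp{cpw}]\label{thm:threshold}
  For each $n\ge2$, the equation $\rho\,T(\rho)=1$ has exactly one solution $\rho_n$
  in $(0,1)$, and $\rk=n$ exactly when $0<\rho\le\rho_n$. As $n\to\infty$,
  $\rho_n\sim n/2^{n+1}$.
\end{theorem}

\begin{proof}
A function $p$ lies in $\mathcal P_{n-1}$ exactly when it is orthogonal to $\chi_N$,
that is, when $p(0)=-\sum_{x\ne0}\chi_N(x)p(x)$. Its values at $x\ne0$ are
unconstrained. There $g>0$, and $\sum_{x\ne0}1/g(x)=T(\rho)$, so Cauchy--Schwarz gives
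\begin{equation*}
  2^n\,\E[gp^2]=\sum_{x\ne0}g(x)p(x)^2-\rho\,p(0)^2
  \ \ge\ \bigl(1-\rho\,T(\rho)\bigr)\sum_{x\ne0}g(x)p(x)^2 ,
\end{equation*}
with equality when $p=\chi_N/g$ away from the origin. By Lemma~\ref{lem:symmetry}, the
rank is $n$ if and only if $\rho\,T(\rho)\le1$. The function $\rho\,T(\rho)$ increases
strictly and continuously from $0$ to $\infty$ on $[0,1)$, which proves the first two
assertions.

As in \citet{cpw}, the bounds $T(0)\le T(\rho_n)\le T(0)/(1-\rho_n)$ give
$T(0)\le1/\rho_n\le T(0)+1$. For $r\ge1$ we have
$0\le\frac1r-\frac1{r+1}\le\frac3{(r+1)(r+2)}$. Multiplying by $\binom nr$ and summing
yields
\begin{equation*}
  0\le T(0)-\frac{2^{n+1}-n-2}{n+1}\le\frac{3\cdot2^{n+2}}{(n+1)(n+2)} .
\end{equation*}
Hence $1/\rho_n\sim T(0)\sim2^{n+1}/n$.
\end{proof}

\section{Asymptotics of the Lasserre Rank}\label{sec:asymptotic}

From now on $\rho$ is fixed, and implied constants may depend on it.

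\begin{theorem}[\citealp{cpw}]\label{thm:asymptotic}
  Let $0<\rho<1$. The function
  \begin{equation*}
    \kappa_\rho(c):=\int_0^\infty s^\rho e^{-s^2/8}
    \cos\Bigl(cs+\frac{\pi\rho}2\Bigr)\,ds
  \end{equation*}
  has exactly one real zero $c_\rho$. This zero is positive, and
  \begin{equation*}
    \rk=\frac n2+c_\rho\sqrt n+o(\sqrt n).
  \end{equation*}
\end{theorem}

Numerical evaluation gives $c_{1/2}\approx0.3825$ \citep{cpw}.

We first restate Theorem~\ref{thm:recurrence} in a monotone form. Put
$\gamma:=\rho/\Gamma(1-\rho)$. The binomial series reads
\begin{equation}\label{eq:weights}
  (1-u)^\rho=1-\sum_{j\ge1}w_ju^j,\qquad
  w_j=\gamma\,\frac{\Gamma(j-\rho)}{\Gamma(j+1)}\sim\gamma\,j^{-1-\rho}.
\end{equation}
The $w_j$ are positive, and letting $u\uparrow1$ shows that they sum to $1$. For
integers $0\le m\le n$ we have $\binom{n-\rho}m>0$, and we define
\begin{equation}\label{eq:ratio}
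  R_j(m):=\frac{\binom{n-\rho}{m-j}}{\binom{n-\rho}{m}}
  =\prod_{\ell=0}^{j-1}\frac{\max\{m-\ell,0\}}{n-m+\ell+1-\rho},
  \qquad
  \Psi_n(m):=\sum_{j\ge1}w_j\bigl(1-R_j(m)\bigr).
\end{equation}
Both expressions for $R_j(m)$ are zero when $j>m$.

\begin{lemma}\label{lem:monotone}
  For $0\le m\le n$, we have $\rk\ge m$ if and only if $\Psi_n(m)\ge0$.
\end{lemma}

\begin{proof}
Expand $F(u):=(1-u)^\rho(1+u)^{n-\rho}=\sum_{m\ge0}K_mu^m$; this is the Krawtchouk
generating function. We have $K_0=1$ and $K_1=n-2\rho$. Comparing coefficients in
$(1-u^2)F'=(n-2\rho-nu)F$ gives
\begin{equation*}
  (t+1)K_{t+1}=(n-2\rho)K_t-(n-t+1)K_{t-1}\qquad(t\ge1).
\end{equation*}
After multiplication by $t!$ this is \eqref{eq:recurrence}, so $\Delta_{m-1}=m!\,K_m$.
Multiplying the two binomial series in $F$ gives $K_m=\binom{n-\rho}m\Psi_n(m)$. Hence
$\Delta_{m-1}$ has the sign of $\Psi_n(m)$, and by Theorem~\ref{thm:recurrence} the rank
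is at least $m$ if and only if $\Psi_n(0),\dots,\Psi_n(m)\ge0$. Every factor of the
product in \eqref{eq:ratio} is nonnegative and nondecreasing in $m$. So $\Psi_n$ is
nonincreasing, and the last of these inequalities implies the others.
\end{proof}

Near $m=n/2$, a rescaling of $\Psi_n(m)$ is a Riemann sum for
\begin{equation*}
  \Phi(c):=\gamma\int_0^\infty\bigl(1-e^{4cv-2v^2}\bigr)\,\frac{dv}{v^{1+\rho}} .
\end{equation*}
For $c$ in a bounded set, the integrand is dominated by a multiple of the decreasing
integrable function $\varphi(v):=\min\{v^{-\rho},v^{-1-\rho}\}$. In particular, $\Phi$ is
finite and continuous.

\begin{lemma}\label{lem:limit}
  Fix $c\in\R$ and let $m=\lfloor n/2+c\sqrt n\rfloor$. Then
  $n^{\rho/2}\,\Psi_n(m)\to\Phi(c)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $V\ge|c|+1$ and let $n$ be large. For $0\le\ell\le V\sqrt n$, the factor with index
$\ell$ in \eqref{eq:ratio} is $(n/2+a+O(1))/(n/2-a+O(1))$, where
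$a=c\sqrt n-\ell=O(\sqrt n)$. Its logarithm is thus $4a/n+O(1/n)$. Summing over $\ell<j$
gives
\begin{equation}\label{eq:gaussian}
  \log R_j(m)=\frac{4cj}{\sqrt n}-\frac{2j^2}n+O\Bigl(\frac jn\Bigr)
  \qquad\text{uniformly for }1\le j\le V\sqrt n.
\end{equation}
In this range, therefore, $|1-R_j(m)|=O(j/\sqrt n)$. The factors with
$\ell\ge|c|\sqrt n$ lie in $[0,1]$, so $R_j(m)$ stays bounded for all larger $j$. Taking
$V=|c|+1$ and using \eqref{eq:weights}, we find a constant $C=C(c,\rho)$ with
\begin{equation}\label{eq:domination}
  n^{(1+\rho)/2}\,w_j\,|1-R_j(m)|\le C\varphi(j/\sqrt n)\qquad\text{for all }j\ge1.
\end{equation}
Now write the sum as the integral of a step function:
\begin{equation*}
  n^{\rho/2}\,\Psi_n(m)=\int_0^\infty n^{(1+\rho)/2}\,w_j\bigl(1-R_j(m)\bigr)\,dv,
  \qquad j=\lceil v\sqrt n\rceil .
\end{equation*}
For each $v>0$ the integrand tends to $\gamma v^{-1-\rho}(1-e^{4cv-2v^2})$, by
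\eqref{eq:weights} and by \eqref{eq:gaussian} with $V>v$. Its absolute value is at most
$C\varphi(v)$ by \eqref{eq:domination}, since $\varphi$ decreases. Dominated convergence
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The integrand of $\Phi(c)$ is strictly decreasing in $c$, is positive at $c=0$, and tends
to $-\infty$ as $c\to\infty$. So $\Phi$ has the same three properties, the last by
monotone convergence. Being continuous, it has exactly one zero $c_\rho$, and $c_\rho>0$.
Given $\varepsilon>0$, apply Lemma~\ref{lem:limit} at $c_\rho-\varepsilon$ and at
$c_\rho+\varepsilon$. Lemma~\ref{lem:monotone} then shows that, for all large $n$,
\begin{equation*}
  \Bigl\lfloor\frac n2+(c_\rho-\varepsilon)\sqrt n\Bigr\rfloor
  \le\rk<
  \Bigl\lfloor\frac n2+(c_\rho+\varepsilon)\sqrt n\Bigr\rfloor .
\end{equation*}
This is the asymptotic formula.

To identify the constant, we show that $\kappa_\rho$ is $\Phi$ times a positive function.
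We use
\begin{equation*}
  \zeta^\rho=\gamma\int_0^\infty\bigl(1-e^{-\zeta v}\bigr)\frac{dv}{v^{1+\rho}}
  \qquad(\operatorname{Re}\zeta\ge0).
\end{equation*}
For real $\zeta>0$, integration by parts reduces this to Euler's integral for
$\Gamma(1-\rho)$. It extends to the closed half-plane because both sides are continuous
there and analytic in the interior. Put $\zeta=\mathrm is$ with $s>0$, multiply by
$e^{\mathrm ics}$ and take real parts:
\begin{equation*}
  s^\rho\cos\Bigl(cs+\frac{\pi\rho}2\Bigr)
  =\gamma\int_0^\infty\bigl(\cos(cs)-\cos((c-v)s)\bigr)\frac{dv}{v^{1+\rho}} .
\end{equation*}
Now integrate against $e^{-s^2/8}\,ds$. Fubini's theorem applies because the difference
of cosines is at most $\min\{2,sv\}$ in absolute value. Since
$\int_0^\infty e^{-s^2/8}\cos(cs)\,ds=\sqrt{2\pi}\,e^{-2c^2}$, we obtain
\begin{equation*}
  \kappa_\rho(c)
  =\sqrt{2\pi}\,\gamma\int_0^\infty\bigl(e^{-2c^2}-e^{-2(c-v)^2}\bigr)\frac{dv}{v^{1+\rho}}
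  =\sqrt{2\pi}\,e^{-2c^2}\,\Phi(c).
\end{equation*}
Thus $c_\rho$ is also the only real zero of $\kappa_\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Au and Tun\c{c}el(2018)]{autuncel}
Y.~H. Au and L.~Tun\c{c}el.
Elementary polytopes with high lift-and-project ranks for strong positive semidefinite
operators. \emph{Discrete Optimization}, 27, 2018. arXiv:1608.07647.

\bibitem[Avni and Samorodnitsky(2024)]{as}
A.~Avni and A.~Samorodnitsky.
Eigenvalues and eigenfunctions of a Hamming ball. arXiv:2411.14597, 2024.

\bibitem[Barg and Nogin(2006)]{bn}
A.~Barg and D.~Nogin.
Spectral approach to linear programming bounds on codes.
\emph{Problems of Information Transmission}, 42:77--89, 2006.

\bibitem[Cornu\'ejols et~al.(2026)]{cpw}
G.~Cornu\'ejols, V.~Patil, and J.~Wei.
The Lasserre rank of the cropped hypercube. arXiv:2609.27748, 2026.

\bibitem[Dominici(2008)]{dominici}
D.~Dominici.
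Asymptotic analysis of the Krawtchouk polynomials by the WKB method.
\emph{The Ramanujan Journal}, 15, 2008. arXiv:math/0501042.

\bibitem[Friedman and Tillich(2005)]{ft}
J.~Friedman and J.-P. Tillich.
Generalized Alon--Boppana theorems and error-correcting codes.
\emph{SIAM Journal on Discrete Mathematics}, 19, 2005.

\bibitem[Horn and Johnson(2013)]{hj}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem[Kurpisz(2019)]{kurpisz19}
A.~Kurpisz.
Sum-of-squares bounds via Boolean function analysis.
In \emph{ICALP 2019}, pages 79:1--79:15.

\bibitem[Kurpisz et~al.(2016)]{klm16}
A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli.
Tight sum-of-squares lower bounds for binary polynomial optimization problems.
In \emph{ICALP 2016}. arXiv:1605.03019.

\bibitem[Kurpisz and Wirth(2023)]{kw}
A.~Kurpisz and E.~Wirth.
Sum of squares bounds for the empty integral hull problem. In \emph{ISSAC 2023}.

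\bibitem[Lasserre(2001)]{lasserre}
J.~B. Lasserre.
An explicit exact SDP relaxation for nonlinear 0--1 programs. In \emph{IPCO 2001}.

\bibitem[Laurent(2003)]{laurent}
M.~Laurent.
A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for
0--1 programming. \emph{Mathematics of Operations Research}, 28:470--496, 2003.

\bibitem[Navon and Samorodnitsky(2009)]{ns}
M.~Navon and A.~Samorodnitsky.
Linear programming bounds for codes via a covering argument.
\emph{Discrete \& Computational Geometry}, 41, 2009. arXiv:math/0702425.

\bibitem[Samko et~al.(1993)]{skm}
S.~G. Samko, A.~A. Kilbas, and O.~I. Marichev.
\emph{Fractional Integrals and Derivatives: Theory and Applications}.
Gordon and Breach, 1993.

\bibitem[Slot and Laurent(2023)]{sl}
L.~Slot and M.~Laurent.
Sum-of-squares hierarchies for binary polynomial optimization.
\emph{Mathematical Programming}, 197:621--660, 2023.

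\end{thebibliography}

\end{document}
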